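\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{booktabs,xspace,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\crown}{\textsc{Max-Crown}\xspace}
\newcommand{\gap}{\textsc{Gap}\xspace}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\alg}{ALG}

\title{\bf A Simple Approximation Algorithm\\
  for Box Contact Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In \crown, each vertex of an edge-weighted graph comes with an
  axis-aligned rectangle of prescribed width and height. The
  rectangles must be placed without overlap, and an edge earns its
  weight if its two rectangles are in contact. Bekos et al.\ proved
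  that the problem has a constant-factor approximation, with ratios of
  about $21.1$ (deterministic) and $16.9$ (randomized) on general
  graphs and about $8.44$ on bipartite graphs. Their proofs combine an
  LP-based algorithm for generalized assignment with decompositions of
  planar graphs into star forests.

  We give a short proof of these results that needs no outside tool
  except Euler's formula. It analyzes a single deterministic local
  search, which repeatedly inserts a greedily built star. The ratios
  improve to $10+\eps$ on general graphs and $8+\eps$ on bipartite
  graphs.
\end{abstract}

\section{Introduction}

A word cloud summarizes a text by showing its key words in different
sizes. The picture is more informative if related words are adjacent.
Replacing each word by its bounding box turns this wish into the
following optimization problem.

The input is a graph $G=(V,E)$ with $n$ vertices. Each vertex~$v$ has
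a \emph{box}~$B_v$, an axis-aligned rectangle of width $w(v)>0$ and
height $h(v)>0$, and each edge has a \emph{profit} $p(u,v)>0$.
Non-edges have profit~$0$, and all numbers are rational. A
\emph{representation} translates the boxes so that their interiors are
pairwise disjoint. It \emph{realizes} an edge $(u,v)$ if $B_u$
and~$B_v$ are \emph{in contact}, that is, if they share a segment of
positive length. The problem \crown asks for a representation that
maximizes the total profit of the realized edges. We denote this
maximum by~$\opt$. A $c$-approximation is a polynomial-time algorithm
that achieves profit at least $\opt/c$.

\paragraph{Previous Work.}
The problem is due to Barth et al.~\cite{barth}, who proved it NP-hard
already on stars. They approximated it on stars, trees, planar graphs,
and graphs of bounded degree, and asked about general graphs.

Bekos et al.~\cite[Theorems~3--5]{bekos} answered this question. With
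$\alpha=e/(e-1)$, they obtained the ratio $16\alpha/3$ on bipartite
graphs, and the ratios $32\alpha/3$ (randomized) and $40\alpha/3$
(deterministic) on general graphs. All three algorithms call the
LP-based $\alpha$-approximation of Fleischer et al.~\cite{fgms} for
the \textsc{Generalized Assignment Problem} (\gap) and then repair the
layout at the corners of the boxes. The bipartite bound also uses
Nash-Williams' theorem on forest decompositions~\cite{nw}, and the
randomized bound follows from it by a random bipartition. The
deterministic bound uses the theorem of Hakimi et al.~\cite{hms} that
every planar graph splits into five star forests, followed by a
decomposition of the \gap solution into stars and cycles. Later work
has treated layered variants of the problem~\cite{nvw,hk}. We know of
no other proof of the bounds of Bekos et al.

\paragraph{Model.}
As in the main results of Bekos et al., boxes cannot be rotated, and
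two boxes that share only a corner are not in contact.
Section~\ref{sec:point} treats the variant in which such \emph{point
contacts} count.

\paragraph{Our Contribution.}
We derive all three bounds, with smaller constants, from one algorithm
and one analysis; see Table~\ref{tab:results}. The proof occupies
Sections~\ref{sec:basic} and~\ref{sec:weighted}. It uses no linear
programming, no \gap algorithm, no graph decomposition, and no
randomness.

\begin{table}[tb]
  \centering
  \caption{Approximation ratios for \crown, where $\alpha=e/(e-1)$.
    All ratios in the column ``New'' are deterministic. For the last
    row, see also the remark after Theorem~\ref{thm:point}.}
  \label{tab:results}
  \begin{tabular}{llcc}
    \toprule
    Graph class & Bekos et al.~\cite{bekos} & New & Ref.\\
    \midrule
    \multicolumn{4}{l}{\emph{without point contacts}}\\
    \quad general & $40\alpha/3\approx21.1$ (det.)
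      & $10+\eps$ & Thm.~\ref{thm:main}\\
      & $32\alpha/3\approx16.9$ (rand.) & & \\
    \quad general, unweighted & $5+16\alpha/3\approx13.4$
      & $10+\eps$ & Thm.~\ref{thm:main}\\
    \quad bipartite & $16\alpha/3\approx8.44$
      & $8+\eps$ & Thm.~\ref{thm:main}\\
    \multicolumn{4}{l}{\emph{with point contacts}}\\
    \quad general & $14\alpha\approx22.1$ (det.)
      & $12+\eps$ & Thm.~\ref{thm:point}\\
      & $12\alpha\approx19$ (rand.) & & \\
    \quad general, unweighted & $7+6\alpha\approx16.5$
      & $12+\eps$ & Thm.~\ref{thm:point}\\
    \quad bipartite & $6\alpha\approx9.5$
      & $10+\eps$ & Thm.~\ref{thm:point}\\
    \bottomrule
  \end{tabular}
\end{table}

Two observations make this possible. First, the item that overflows a
greedily filled knapsack need not be discarded here, because its box
may stick out past a corner. Second, a locally optimal star forest can
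be compared directly with an optimal representation. The star forest
defines a price for every vertex, and we hand each edge of the optimum
to its more expensive endpoint. Local optimality pays for the amount
by which the edge's profit exceeds the smaller price, and Euler's
formula pays for the rest.

Several ingredients are borrowed. Star forests are also the building
blocks in~\cite{barth,bekos}, and enumerating the boxes at the corners
of a star's center goes back to Barth et al.~\cite{barth}. Our local
move is essentially the star-improvement step of Kutiel and
Rawitz~\cite{kr} for carpool matching, where the optimum is itself a
star forest. Similar reduced profits appear in the \gap algorithm of
Cohen et al.~\cite{ckr}. Filling a knapsack by density is Dantzig's
rule~\cite{dantzig}, and Lemma~\ref{lem:min} is a vertex-weighted form
of an inequality of Chiba and Nishizeki~\cite{cn}. We prove everything
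that we need from these sources.

\paragraph{Runtimes.}
The algorithm performs $O(\eps^{-1}n^5\log n)$ arithmetic operations
and comparisons. We have not tried to optimize this bound. Bekos et
al.\ also describe quadratic-time variants of their algorithms, with
the larger ratios $32$ (randomized) and $40$ (deterministic).

\section{Two Basic Results}
\label{sec:basic}

This section contains a lemma about a single star and a lemma about
sparse graphs. For a function~$f$ and a finite set~$X$, we write
$f(X)=\sum_{x\in X}f(x)$.

\subsection{A Greedy Lemma for Stars}

A set $S\subseteq V\setminus\{u\}$ \emph{fits around}~$u$ if the boxes
of $S\cup\{u\}$ can be placed without overlap so that every box of~$S$
is in contact with~$B_u$. If $S$ fits around~$u$, then so does every
subset of~$S$.

\begin{lemma}
  \label{lem:star}
  Given a vertex~$u$ and a value $r(v)\in\mathbb{Q}$ for each $v\ne u$,
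  we can find in $O(n^3)$ time a set~$S$ of vertices of positive value
  that fits around~$u$, together with a placement, such that
  $r(T)\le 2r(S)$ for every set~$T$ that fits around~$u$.
\end{lemma}

\begin{proof}
  Let $U=\{v\ne u : r(v)>0\}$. It suffices to consider sets
  $T\subseteq U$, since dropping the other vertices does not
  decrease~$r(T)$.

  For every $K\subseteq U$ with $|K|\le2$, we build a \emph{horizontal
  candidate}; see Fig.~\ref{fig:rows}. Take the boxes of $U\setminus K$
  in order of non-increasing \emph{density} $r(v)/w(v)$. Lay them side
  by side on the top side of~$B_u$, starting at its left end, until
  this side is covered. Then cover the bottom side in the same way,
  and stop early if the boxes run out. Let $P$ be the set of boxes
  used. Each of them begins strictly to the left of the right side
  of~$B_u$, so shifting both rows slightly to the right preserves all
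  contacts. The shift frees a short segment at the left end of both
  sides. Attach the boxes of~$K$ there, at most one per side, letting
  them extend to the left. Thus the candidate $K\cup P$ fits
  around~$u$. Moreover,
  \begin{equation}
    \label{eq:greedy}
    r(A)\le r(P)\qquad\text{for all $A\subseteq U\setminus K$ with
      $w(A)\le 2w(u)$.}
  \end{equation}
  Indeed, if the boxes ran out, then $A\subseteq P$. Otherwise
  $w(P)\ge2w(u)\ge w(A)$. Hence $w(P\setminus A)\ge w(A\setminus P)$,
  and every box in $P\setminus A$ is at least as dense as every box in
  $A\setminus P$.

  \emph{Vertical candidates} are built symmetrically, using heights and
  the left and right sides of~$B_u$. Let $S$ be a candidate of maximum
  value. There are $O(n^2)$ candidates, and each takes $O(n)$ time once
  $U$ has been sorted in the two orders.

  Now let $T\subseteq U$ fit around~$u$, and fix a placement that shows
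  this. A box that sticks out past a corner of~$B_u$, along the side it
  touches, contains a small square diagonally opposite~$B_u$ at that
  corner. No two boxes can do so at the same corner, so at most four
  boxes of~$T$ stick out. Split them into sets $K_1$ and~$K_2$ of size
  at most two. The other boxes of~$T$ form a set~$A_1$ on the top and
  bottom sides and a set~$A_2$ on the left and right sides, with
  $w(A_1)\le2w(u)$ and $h(A_2)\le2h(u)$. By~\eqref{eq:greedy}, the
  horizontal candidate for~$K_1$ has value at least $r(K_1)+r(A_1)$.
  Likewise, the vertical candidate for~$K_2$ has value at least
  $r(K_2)+r(A_2)$. Adding the two bounds gives $r(T)\le2r(S)$.
\end{proof}

\begin{figure}[tb]
  \centering
  \begin{tikzpicture}[scale=.9]
    \draw[fill=black!20] (-1.3,1.1) rectangle (.25,2.0);
    \draw[fill=black!20] (-.9,-.7) rectangle (.25,0);
    \draw (.25,1.1) rectangle node {$1$} (1.55,1.7);
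    \draw (1.55,1.1) rectangle node {$2$} (2.45,2.1);
    \draw (2.45,1.1) rectangle node {$3$} (4.05,1.8);
    \draw (4.05,1.1) rectangle node {$4$} (5.85,1.95);
    \draw (.25,-.9) rectangle node {$5$} (2.2,0);
    \draw (2.2,-.6) rectangle node {$6$} (3.4,0);
    \draw (3.4,-.8) rectangle node {$7$} (6.2,0);
    \draw[very thick] (0,0) rectangle node {$B_u$} (5,1.1);
  \end{tikzpicture}
  \caption{A horizontal candidate. The boxes of~$K$ are gray, and the
    boxes of~$P$ are numbered in order of density.}
  \label{fig:rows}
\end{figure}

\subsection{A Counting Lemma}

Call a graph \emph{$d$-sparse} if every vertex set~$X$ spans at most
$d|X|$ edges. The edges realized by a representation form a planar
graph: join the center of each box to the midpoints of its contact
segments. By Euler's formula, this graph is $3$-sparse, and it is
$2$-sparse if $G$ is bipartite.

\begin{lemma}
  \label{lem:min}
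  If $(V,E^\star)$ is $d$-sparse and $q\colon V\to\mathbb{R}_{\ge0}$,
  then
  \[
    \sum_{(u,v)\in E^\star}\min\{q(u),q(v)\}\;\le\; d\cdot q(V).
  \]
\end{lemma}

\begin{proof}
  For $t\ge0$, the set $X_t=\{v : q(v)>t\}$ spans an edge $(u,v)$
  exactly if $t<\min\{q(u),q(v)\}$. It spans at most $d|X_t|$ edges.
  Integrating over~$t$ bounds the sum by
  $d\int_0^\infty|X_t|\,\mathrm{d}t=d\cdot q(V)$.
\end{proof}

\section{The Weighted Case}
\label{sec:weighted}

We now prove the main result. Since $16\alpha/3>8.43$, the choice
$\eps=0.4$ already implies all bounds in the upper half of
Table~\ref{tab:results}, including the one for unweighted graphs.

\begin{theorem}
  \label{thm:main}
  For every $\eps\in(0,1]$, weighted \crown has a deterministic
  $(10+\eps)$-approximation on general graphs. On bipartite graphs, the
  same algorithm is an $(8+\eps)$-approximation.
\end{theorem}

\begin{proof}
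  \emph{The algorithm.} We maintain a set $F\subseteq E$ that consists
  of vertex-disjoint stars, each with a placement of its leaves around
  its center. Drawing the stars and the unused boxes far apart realizes
  all of~$F$. We may assume that $E\ne\emptyset$, and we start with a
  single edge of maximum profit~$p_{\max}$.

  In each round, let the \emph{price} $q(v)$ be the total profit of the
  edges of~$F$ incident to~$v$, so that $q(V)=2p(F)$. For every
  vertex~$u$, apply Lemma~\ref{lem:star} to the values
  \[
    r_u(v)=p(u,v)-q(v),
  \]
  and let $S_u$ be the result. Its vertices have positive value, so
  they are neighbors of~$u$ in~$G$. Obtain $F_u$ from~$F$ by deleting
  all edges with an endpoint in $S_u\cup\{u\}$ and then adding the star
  with center~$u$ and leaves~$S_u$. The old stars only lose edges, so
  $F_u$ is again of the required form. The deleted edges have total
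  profit at most $q(u)+q(S_u)$, and hence
  \begin{equation}
    \label{eq:gain}
    p(F_u)-p(F)\;\ge\; r_u(S_u)-q(u).
  \end{equation}
  If $p(F_u)>(1+\frac{\eps}{2n})\,p(F)$ for some~$u$, replace $F$
  by~$F_u$ and start a new round. Otherwise, output~$F$.

  We always have $p_{\max}\le p(F)\le n\,p_{\max}$. Therefore there are
  $O(\eps^{-1}n\log n)$ rounds, and each takes $O(n^4)$ time.

  \emph{The ratio.} Consider the last round, and let $\alg=p(F)$.
  By~\eqref{eq:gain} and the stopping rule,
  \begin{equation}
    \label{eq:local}
    r_u(S_u)\;\le\; q(u)+\frac{\eps}{2n}\alg
    \qquad\text{for all $u\in V$.}
  \end{equation}
  Let $E^\star$ be the set of edges realized by an optimal
  representation. The graph $(V,E^\star)$ is $d$-sparse, where $d=3$ in
  general and $d=2$ if $G$ is bipartite. Assign each edge of~$E^\star$
  to its endpoint of higher price, breaking ties arbitrarily. Let $T_u$
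  consist of the other endpoints of the edges assigned to~$u$. The
  optimal representation shows that $T_u$ fits around~$u$, and every
  $v\in T_u$ satisfies $p(u,v)=r_u(v)+\min\{q(u),q(v)\}$. Therefore
  \begin{align*}
    \opt
    &\;=\;\sum_{u\in V}r_u(T_u)
       +\sum_{(u,v)\in E^\star}\min\{q(u),q(v)\}\\
    &\;\le\;2\sum_{u\in V}r_u(S_u)+d\cdot q(V)
      &&\text{by Lemmas~\ref{lem:star} and~\ref{lem:min}}\\
    &\;\le\;(2+d)\,q(V)+\eps\alg
      &&\text{by~\eqref{eq:local}}\\
    &\;=\;(2d+4+\eps)\alg. &&\qedhere
  \end{align*}
\end{proof}

\section{The Model with Point Contacts}
\label{sec:point}

Suppose now that two boxes that share only a corner are also in
contact. The algorithm stays the same, and in the analysis only the
constant~$d$ changes.

\begin{theorem}
  \label{thm:point}
  With point contacts, for every $\eps\in(0,1]$, weighted \crown has a
  deterministic $(12+\eps)$-approximation on general graphs and a
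  deterministic $(10+\eps)$-approximation on bipartite graphs.
\end{theorem}

\begin{proof}
  A box that meets~$B_u$ only in a corner also contains a small square
  diagonally opposite~$B_u$ at that corner. If we count it as sticking
  out, the proof of Lemma~\ref{lem:star} remains valid.

  Call a point contact \emph{falling} if it involves the upper left
  corner of one of its boxes, and \emph{rising} otherwise. Each box has
  at most one point contact at its upper left corner, so a set~$X$
  spans at most $|X|$ falling contacts. The remaining realized edges
  form a planar graph, because each rising contact can be routed
  through its contact point, which no other remaining edge uses. Hence
  the realized graph is $4$-sparse, and it is $3$-sparse if $G$ is
  bipartite. The bound $2d+4+\eps$ from the proof of
  Theorem~\ref{thm:main} gives the claim.
\end{proof}

\paragraph{Remark.}
The bipartite ratio in Theorem~\ref{thm:point} is slightly weaker than
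the ratio $6\alpha$ of Bekos et al. A stronger subroutine for stars
reverses this. If the factor~$2$ in Lemma~\ref{lem:star} is replaced
by~$\beta$, our calculation gives the ratio $2d+2\beta+\beta\eps/2$.
Weighted \crown on stars has a $(1+\delta)$-approximation for every
fixed $\delta>0$, in both models~\cite[Theorem~1 and
Section~5]{bekos}. Using it lowers each ratio in
Theorems~\ref{thm:main} and~\ref{thm:point} by~$2$, and the last row
of Table~\ref{tab:results} becomes $8+\eps$. The two theorems
themselves do not depend on this result.

\section{Conclusions and Open Problems}

A greedy rule for stars, one local move, and Euler's formula suffice to
approximate \crown within a constant factor on all graphs. The problem
is APX-hard even on bipartite graphs~\cite{bekos}, but the known lower
bound is far from our ratios. Our algorithm relies on star forests,
which have fewer than $n$ edges, while a representation can realize
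almost $3n$. It would be interesting to find a local search over denser
building blocks that is equally easy to analyze. Another question is
whether the present ratios can be achieved in quadratic time.

\end{document}
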